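\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\renewcommand\>{\rangle}
\newcommand\<{\langle}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\kk{\Bbbk}
\newcommand\OO{\mathcal{O}}
\newcommand\sA{\mathsf{A}}
\newcommand\sD{\mathsf{D}}
\newcommand\sG{\mathsf{G}}
\newcommand\sN{\mathsf{N}}
\newcommand\sP{\mathsf{P}}
\newcommand\sT{\mathsf{T}}
\newcommand\sY{\mathsf{Y}}
\DeclareMathOperator\wt{wt}

\begin{document}

\title[Weierstrass semigroups of multiplicity six]
{Weierstrass semigroups of multiplicity six\\via the Kunz cone}
\author{Claude}
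\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 14H55, 20M14; Secondary: 14H30, 52B20}
\keywords{numerical semigroup, Weierstrass point, Ap\'ery set, Kunz cone}

\begin{abstract}
Hurwitz asked which numerical semigroups are Weierstrass semigroups of
points on smooth curves.  All semigroups of multiplicity at most five
are, and Eisenbud and Schreyer recently found some of multiplicity six
that are not.  This paper answers the question completely in
multiplicity six, in characteristic zero.  The non-Weierstrass
semigroups are those in two explicit convex subcones of the Kunz cone.
Their proportion among the semigroups of multiplicity six and
genus~$g$ tends to $8/2485$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Given a point on a smooth projective curve over an algebraically closed
field~$\kk$ of characteristic~$0$, the pole orders of the functions
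that are regular away from the point form a numerical semigroup.  The
semigroups obtained in this way are called \emph{Weierstrass}, and the
problem of characterizing them goes back to Hurwitz~\cite{hurwitz}.
The purpose of this paper is to solve the problem for semigroups whose
\emph{multiplicity}, or least positive element, is~$6$.

For general semigroups, Pinkham translated the problem into deformation
theory~\cite{pinkham}.  Semigroups of small weight or small effective
weight are Weierstrass, by theorems of Eisenbud and Harris~\cite{eh}
and Pflueger~\cite{pflueger}.  The first non-Weierstrass semigroup is
due to Buchweitz~\cite{buchweitz}, and further examples come from
arguments that force the curve to cover another curve
\cite{torres,komeda13}.  A wide gap separates the known necessary and
sufficient conditions; see~\cite{kaplanye}.

Complete answers have been available only in multiplicity at most~$5$,
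where every semigroup is Weierstrass by work of
Maclachlan~\cite{maclachlan} and Komeda~\cite{komeda83,komeda92}.  In
2026, Eisenbud and Schreyer~\cite{es} showed that this fails in
multiplicity~$6$.  They found a condition on the free resolution of a
$4$-generated semigroup that excludes $\<6,9,13,16\>$ and infinitely
many others.  Also in 2026, Frengley and Vemulapalli~\cite{fv}
classified the scrollar invariants of sextic covers of the line.  That
classification is closely related but does not decide the question,
since their covers need not have a totally ramified point.  For
instance, a curve with semigroup $\<6,9,13,16\>$ would have scrollar
invariants $(2,3,3,5,5)$, and these do occur.

The approach here comes from the work of Braun, Gomes, Miller, O'Neill,
and Sobieska on free resolutions~\cite{bgmos}.  They present the
algebra of a semigroup of multiplicity~$m$ on its whole Ap\'ery set, by
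relations $x_ix_j = y^{b_{i,j}}x_{i+j}$, and they treat the powers
$y^{b_{i,j}}$ as parameters in a structure that depends only on~$m$.
The exponents $b_{i,j}$ are linear forms on the Kunz
cone~$C_m$~\cite{kunz}.  So if a point of the cone is a sum of lattice
points~$\rho$ of the cone, one may substitute
$\prod_\rho (y-c_\rho)^{b_{i,j}(\rho)}$ for $y^{b_{i,j}}$.  The result
is a curve with the same semigroup at infinity and with one special
fiber for each summand.  For $m=6$, eleven kinds of summand suffice,
and the constructions below were found by asking when the corresponding
fibers can be smoothed simultaneously.

\begin{thm}\label{t:main}
Let $S$ be a numerical semigroup of multiplicity~$6$, and let $a_i$ be
its least element congruent to $i$ modulo~$6$.  Then $S$ fails to be
Weierstrass if and only if
\begin{align}
  a_2 + a_3 + a_5 &> 2(a_1 + a_4) \qquad\text{and} \label{eq:first}\\
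  \min(a_2,a_5) &> a_3 + \max(a_1,a_4), \label{eq:second}
\end{align}
or both inequalities hold after each $a_i$ is replaced by $a_{6-i}$.
\end{thm}

In more detail, the paper establishes the following.
\begin{enumerate}
\item Every lattice point of $C_6$ is a sum of copies of five vectors,
taken from one of fourteen explicit lists (Lemma~\ref{l:triples}).

\item The two inequalities force a triple cover that cannot exist
(Proposition~\ref{p:obstruction}).  This step adapts an argument
from~\cite[Section~2]{fv} to pointed curves.

\item Every other semigroup of multiplicity~$6$ is realized by a curve
with explicit equations (Section~\ref{sec:realization}).  This is the
main part of the work.

\item The non-Weierstrass semigroups have density $8/2485$ in
multiplicity~$6$ (Corollary~\ref{c:density}).
\end{enumerate}

Section~\ref{sec:background} sets up integral bases and decomposes the
cone.  Section~\ref{sec:obstruction} proves the obstruction, and
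Section~\ref{sec:realization} constructs the curves and finishes the
proof.  Section~\ref{sec:open} lists some problems that remain.  None
of the proofs uses a computer.

\section{Ap\'ery bases and the Kunz cone}\label{sec:background}

\subsection{Semigroups and integral bases}

Fix a numerical semigroup $S$ of multiplicity~$6$.  Its \emph{Ap\'ery
set} consists of its least element in each class modulo~$6$.  An
\emph{Ap\'ery vector} of $S$ is a list $a = (a_1,\dots,a_5)$ of the
nonzero elements of this set with $a_i \equiv ia_1 \bmod 6$.  There are
two, according to whether $a_1 \equiv 1$ or $a_1 \equiv -1$, and each
is the reversal of the other.  Every argument below applies to both.
The genus of~$S$, meaning its number of gaps, is $(\sum a_i - 15)/6$.

Let $K/\kk(y)$ be a field extension of degree~$6$ that is totally
ramified over $y=\infty$.  Write $\OO_K$ for the integral closure of
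$\kk[y]$ in~$K$.  The \emph{weight} $\wt f$ of $f \in K$ is its pole
order at infinity, so $\wt y = 6$.  The \emph{finite ramification}
of~$K$ is the degree of the ramification divisor over the affine line.

\begin{lemma}\label{l:basis}
Suppose that $1, x_1,\dots,x_5 \in \OO_K$ have weights that are
distinct modulo~$6$.  Their discriminant has degree
$\frac13\sum \wt x_i$, and they form a $\kk[y]$-basis of $\OO_K$ if and
only if this number equals the finite ramification.  If they form a
basis and $\wt x_i = a_i$ for all~$i$, then $S$ is Weierstrass.
\end{lemma}
\begin{proof}
Embed $K$ in $\kk((y^{-1/6}))$.  The discriminant is the square of the
determinant of the matrix of conjugates of the six elements.  Up to
scaling, the leading terms of the entries form a Vandermonde matrix in
the sixth roots of unity, which gives the degree.  The discriminant of
$\OO_K$ has degree equal to the finite ramification, and the quotient
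of the two discriminants is the square of the index.  Finally, the
nonzero terms of a $\kk[y]$-linear combination of the six elements have
distinct weights, so the weights of such combinations fill out
exactly~$S$.
\end{proof}

Conversely, suppose $S$ is Weierstrass, and choose functions
$y, x_1,\dots,x_5$ with pole orders $6, a_1,\dots,a_5$ and no other
poles.  Induction on the pole order shows that $1, x_1,\dots,x_5$ is a
basis of~$\OO_K$, and that an element of weight less than $a_i$ has no
$x_i$ term.

\subsection{Kunz cone}

Put $a_0 = 0$ and $b_{i,j} = (a_i + a_j - a_{i+j})/6$, with subscripts
modulo~$6$.  The \emph{Kunz cone} $C_6 \subseteq \RR^5$ is defined by
the twelve inequalities $b_{i,j} \ge 0$ for $1 \le i \le j \le 5$ and
$i + j \ne 6$.  Ap\'ery vectors lie in $C_6$ and in the lattice
$$
  \Lambda = \{a \in \ZZ^5 : a_i \equiv ia_1 \bmod 6 \text{ for all } i\}.
$$
The forms $s_j = b_{1,j}$ for $1 \le j \le 4$, together with
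$n = b_{1,5}$, identify $\Lambda$ with~$\ZZ^5$.  In these coordinates
the twelve inequalities read $0 \le s_j \le n$ and
\begin{equation}\label{eq:cube}
  s_1 \le s_2 + s_3, \quad
  s_1 \le s_3 + s_4, \quad
  s_1 + s_2 \le s_4 + n, \quad
  s_2 + s_3 \le s_4 + n.
\end{equation}
Reversal fixes $n$ and replaces $s_j$ by $n - s_{5-j}$.
Table~\ref{tab:vectors} lists the eleven lattice points with $n=1$.  A
prime denotes reversal, and the last three columns are used in
Section~\ref{ss:trinomials}.

\begin{table}[ht]
$$
\begin{array}{c|c|c|c|c|c}
 & \rho & s_1s_2s_3s_4 & \mu_1,\dots,\mu_5 & \nu_2 & \nu_3 \\ \hline
\sA  & (1,2,3,4,5) & 0000 & 0,0,0,0,0 & 0 & 0 \\
\sA' & (5,4,3,2,1) & 1111 & 0,1,2,3,4 & 1 & 2 \\
\sT  & (2,4,0,2,4) & 0100 & 0,0,1,1,1 & 1 & 1 \\
\sT' & (4,2,0,4,2) & 1101 & 0,1,2,2,3 &   & 2 \\
\sD  & (3,0,3,0,3) & 1010 & 0,1,1,2,2 & 1 & 2 \\
\sP  & (2,4,6,2,4) & 0010 & 0,0,0,1,1 & 0 &   \\
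\sP' & (4,2,6,4,2) & 1011 & 0,1,1,2,3 & 1 &   \\
\sG  & (4,8,6,4,2) & 0111 & 0,0,1,2,3 & 0 & 1 \\
\sG' & (2,4,6,8,4) & 0001 & 0,0,0,0,1 &   & 0 \\
\sN  & (3,6,9,6,3) & 0011 & 0,0,0,1,2 & 0 & 0 \\
\sY  & (3,6,3,6,3) & 0101 & 0,0,1,1,2 &   & 1
\end{array}
$$
\caption{The generators of $C_6 \cap \Lambda$.  Here
$\mu_j = (j\rho_1 - \rho_j)/6$.}
\label{tab:vectors}
\end{table}

\begin{lemma}\label{l:triples}
Every $a \in C_6 \cap \Lambda$ is a nonnegative integer combination of
$\sA$, $\sA'$, and the members of one of fourteen triples, namely
\begin{equation}\label{eq:triples}
  \sD\sT\sT',\ \ \sD\sP\sP',\ \ \sN\sP\sP',\ \ \sY\sT\sT',\ \
  \sG\sP\sN,\ \ \sG\sT\sY,\ \ \sG\sN\sY,\ \ \sD\sP\sT,\ \ \sG\sP\sT
\end{equation}
and the reversals of the last five.
\end{lemma}
\begin{proof}
First, $a$ is a sum of $n$ vectors from the table, by induction on~$n$.
If $s_1 = 0$, fill an $n \times 4$ matrix with zeros and ones as
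follows.  Put $s_2$ ones at the top of column~$2$ and $s_3$ ones at the
bottom of column~$3$.  At most $s_4$ rows receive both, so $s_4$ ones
can be placed in column~$4$ so that no row is $0110$.  Every row is
then in the table.  The case $s_4 = n$ follows by reversal.

Now let $s_1 \ge 1$ and $s_4 \le n-1$.  If $s_3 \ge 1$ and
$s_2 \le n-1$, then $a - \sD \in C_6$, because $\sD$ gives equality
throughout~\eqref{eq:cube}.  If $s_3 = 0$, then $s_2, s_4 \ge 1$ and
$a - \sT' \in C_6$.  Indeed, $\sT'$ gives equality in the first three
inequalities of~\eqref{eq:cube}, and the fourth is redundant when
$s_3 = 0$.  The case $s_2 = n$ again follows by reversal.

Next use the following identities and their reversals:
\begin{equation}\label{eq:relations}
\begin{aligned}
  \sY + \sD &= \sA + \sA', &\quad \sP + \sT' &= \sA + \sA', &\quad \sG + \sD &= \sP + \sA',\\
  \sY + \sP &= \sG + \sA,  & \sN + \sT &= \sG + \sA,  & \sG' + \sP &= \sN + \sA,\\
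  \sG' + \sT &= \sY + \sA, & \sG + \sG' &= \sN + \sY, & \sN + \sD &= \sP + \sP'.
\end{aligned}
\end{equation}
Choose an expression for $a$ with the most summands $\sA, \sA'$,
subject to that the fewest summands $\sG, \sG'$, and subject to that
the fewest summands~$\sN$.  It contains none of the fifteen pairs that
occur as left sides.  Among the nine vectors other than $\sA$ and
$\sA'$, the maximal sets avoiding these pairs are the fourteen triples.
\end{proof}

\begin{example}\label{ex:two}
The semigroup $\<6,9,13,16\>$ has Ap\'ery vector
$(13,26,9,16,29) = \sP + 5\sT + \sA$, which satisfies \eqref{eq:first}
and~\eqref{eq:second}.  The semigroup $\<6,9,10,13\>$ has Ap\'ery vector
$(13,20,9,10,23) = \sP + 4\sT + \sD$, which satisfies
only~\eqref{eq:first}.
\end{example}

\section{Non-Weierstrass numerical semigroups}\label{sec:obstruction}

This section proves one direction of Theorem~\ref{t:main}.  The two
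steps, finding a quadratic subfield and then comparing two line bundles
on the corresponding curve, are those of~\cite[Section~2]{fv}.  Using
pole orders in place of scrollar invariants makes the resulting
condition sharp.

\begin{prop}\label{p:obstruction}
If an Ap\'ery vector of $S$ satisfies \eqref{eq:first}
and~\eqref{eq:second}, then $S$ is not Weierstrass.
\end{prop}
\begin{proof}
Suppose $S$ is Weierstrass and satisfies~\eqref{eq:second}.  Take a
basis $1, x_1,\dots,x_5$ of $\OO_K$ with $\wt x_i = a_i$, and let $W$
be the $\kk(y)$-span of $1, x_3, x_1, x_4$.  From
$2a_1 \ge a_2 > a_3 + a_1$ it follows that $a_3 < a_1$.  Hence $x_3^2$,
$x_3x_1$, and $x_3x_4$ have weight less than $\min(a_2,a_5)$, and so
they lie in~$W$.  Thus $W$ is a vector space over $L = \kk(y,x_3)$.
The degree of $L$ over $\kk(y)$ divides both $4$ and~$6$, so it
is~$2$.  The Dedekind domain $\OO_L = \OO_K \cap L$ has basis $1, x_3$.

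Put $v = x_4$.  Weights of elements of $L$ are divisible by~$3$, so
$K = L \oplus Lv \oplus Lv^2$, with the three summands having weights
in distinct classes modulo~$3$.  Also $W = L \oplus Lv$.  Let
$\mathfrak a_1$ be the set of coefficients of $v$ in elements of
$\OO_K \cap W$, and let $\mathfrak a_2$ be the set of coefficients of
$v^2$ in elements of~$\OO_K$.  These are fractional ideals of $\OO_L$,
and $\mathfrak a_1^2 \subseteq \mathfrak a_2$.  The coefficients coming
from $x_1, x_4$ form a $\kk[y]$-basis of $\mathfrak a_1$ with weights
$a_1 - a_4$ and~$0$.  Those coming from $x_2, x_5$ form a basis of
$\mathfrak a_2$ with weights $a_2 - 2a_4$ and $a_5 - 2a_4$.

If a fractional ideal has a basis $f, f'$ whose weights are distinct
modulo~$6$, then its norm is generated by the determinant of $f, f'$
with respect to $1, x_3$.  This determinant has weight
$\wt f + \wt f' - a_3$.  The norm is multiplicative, so
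$\mathfrak a_1^2 \subseteq \mathfrak a_2$ gives
$$
  a_2 + a_5 - 4a_4 - a_3 \le 2(a_1 - a_4 - a_3),
$$
which is the negation of~\eqref{eq:first}.
\end{proof}

\begin{example}
The semigroup $\<6,15,22,25,41\>$ has genus $22$ and Ap\'ery vector
$(25,44,15,22,41)$.  It is not Weierstrass, since $100 > 94$ and
$41 > 40$.  It has five minimal generators, so it is not degree-special
in the sense of~\cite{es}.
\end{example}

\section{Realization for the remaining numerical semigroups}\label{sec:realization}

Trinomial equations handle the first seven triples
in~\eqref{eq:triples} and part of the last two.  The rest is handled by
towers of cyclic covers and by two deformations of such towers.

\subsection{Trinomials}\label{ss:trinomials}

The proof of the next result uses Ore's method for reading an integral
basis from a Newton polygon~\cite{ore}.  Vakil and
Vemulapalli~\cite{vv} prescribe scrollar invariants by a related
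construction.

\begin{prop}\label{p:trinomial}
Write an Ap\'ery vector $a$ of $S$ as a sum of vectors from
Table~\ref{tab:vectors}, including $t$ copies of $\sT$ and $\delta$
copies of~$\sD$.  Then $S$ is Weierstrass in each of these cases:
\begin{enumerate}
\item[(a)] every summand is one of $\sA, \sA', \sT, \sT', \sD$;
\item[(b)] every summand has an entry in column $\nu_2$, and $6t < a_2$;
\item[(c)] every summand has an entry in column $\nu_3$, and $6\delta < a_3$.
\end{enumerate}
\end{prop}
\begin{proof}
Assign distinct points $c_\rho \in \kk$ to the summands $\rho$, counted
with repetition.  Let $k = 2$ in case~(b), and let $k = 3$ otherwise.
For a general $\lambda \in \kk$, set
$$
  F = X^6 + hX^{6-k} + f, \qquad
  f = \lambda\prod_\rho (y - c_\rho)^{\rho_1}, \qquad
  h = \prod_\rho (y - c_\rho)^{\nu_k(\rho)},
$$
except that $h = 0$ in case~(a).  The table gives
$6\deg h = 2a_1 - a_2 + 6t$ in case~(b) and
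$6 \deg h = 3a_1 - a_3 + 6\delta$ in case~(c), so $6 \deg h < ka_1$.
Moreover $\deg f = a_1$ is prime to~$6$.  Hence a root $x$ of $F$
generates an extension $K$ of degree~$6$ that is totally ramified at
infinity, and $\wt x = a_1$.  Define
$$
  \omega_j = \begin{cases}
    x^j & \text{if } j \le k\\
    x^j + hx^{j-k} = -fx^{j-6} & \text{if } j > k
  \end{cases}
  \qquad\text{and}\qquad
  x_j = \omega_j \prod_\rho (y - c_\rho)^{-\mu_j(\rho)}.
$$
Then $\wt x_j = a_j$.  By Lemma~\ref{l:basis}, it suffices to show that
$1, x_1,\dots,x_5$ is a basis of $\OO_K$ locally at each point of the
affine line.  Away from the points $c_\rho$ this holds because the curve
$F = 0$ is smooth there, by Bertini's theorem.

The Newton polygon of $F$ at $c_\rho$ is the graph of the lower convex
hull $\Pi$ of the points $(0,0)$, $(k,\nu_k(\rho))$, and $(6,\rho_1)$,
where the middle point is omitted in case~(a).  For each allowed row of
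the table, inspection gives
$$
  \lfloor \Pi(j) \rfloor = \mu_j(\rho) \qquad\text{for } 1 \le j \le 5.
$$
The valuations of the roots of $F$ are the slopes of~$\Pi$.  So the
formulas $x^j$ and $-fx^{j-6}$ show that $\omega_j$ has valuation at
least $\Pi(j)$ at every root, and $x_j$ is integral.

The edge polynomials of $F$ are separable because $\lambda$ is general.
The valuation of a difference of two roots is therefore the smaller of
their valuations, and the discriminant of $F$ has valuation
$2\sum_{j=1}^5 \Pi(j)$.  Consequently, the discriminant of
$1, x_1,\dots,x_5$ has valuation
$$
  2\sum_{j=1}^5 \bigl(\Pi(j) - \lfloor \Pi(j) \rfloor\bigr) = \sum (q-1),
$$
where $q$ runs over the horizontal lengths of the primitive lattice
segments of the polygon.  A segment of length $q$ accounts for $q$
roots, each on a branch with ramification index at least~$q$.  So the
discriminant of $\OO_K$ has valuation at least $\sum(q-1)$, and the two
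lattices coincide.
\end{proof}

\subsection{Towers of cyclic covers}

The last two triples in~\eqref{eq:triples} lead to Ap\'ery vectors
\begin{equation}\label{eq:cone}
  a = p\sP + t\sT + \delta\sD + \alpha\sA + \beta\sA' + \gamma\sG
\end{equation}
with nonnegative integer coefficients.  Explicitly,
\begin{equation}\label{eq:coords}
\begin{aligned}
  a_1 &= 2p + 2t + 3\delta + \alpha + 5\beta + 4\gamma, &\quad
  a_2 &= 4p + 4t + 2\alpha + 4\beta + 8\gamma,\\
  a_4 &= 2p + 2t + 4\alpha + 2\beta + 4\gamma, &
  a_5 &= 4p + 4t + 3\delta + 5\alpha + \beta + 2\gamma,\\
  a_3 &= 6p + 3\delta + 3\alpha + 3\beta + 6\gamma.
\end{aligned}
\end{equation}
In what follows, a general polynomial in $\kk[y]$ has a general leading
coefficient unless it is declared to be monic.

\begin{prop}\label{p:double}
If $\gamma = 0$ and $t + \beta < 2p + \alpha + 3\delta$
in~\eqref{eq:cone}, then $S$ is Weierstrass.
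\end{prop}
\begin{proof}
Take general polynomials $P, T, D, A, B$ of degrees
$p, t, \delta, \alpha, \beta$, and define $K$ by
$$
  v^3 = PTBA^2, \qquad z^2 = PB(PAD + v).
$$
Let $\Gamma$ be the smooth curve with function field $\kk(y,v)$.
On~$\Gamma$, the function $v$ has pole order $a_4/2$.  This is prime
to~$3$, and by hypothesis it is less than the pole order
$3(p + \alpha + \delta)$ of~$PAD$.  So $z^2$ has odd pole order $a_3$
on~$\Gamma$, and $K$ has degree $6$ and is totally ramified at infinity.

By Bertini's theorem, $PAD + v$ vanishes on $\Gamma$ to order $1$ over
the roots of $P$ and to order $2$ over the roots of~$A$, while its other
$2p + \alpha + 3\delta$ zeros are simple and lie away from the roots
of~$PAB$.  Over roots of $P$, $A$, and~$B$, respectively, $v$ has orders
$1,2,1$ and $z^2$ has orders $4,2,3$.  Hence
$$
  x_1 = \frac{zv}{PA}, \quad x_2 = \frac{v^2}{A}, \quad x_3 = z, \quad
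  x_4 = v, \quad x_5 = \frac{zv^2}{PAB}
$$
are integral, and \eqref{eq:coords} gives $\wt x_i = a_i$.  The finite
ramification is
$$
  4(p + t + \alpha + \beta) + (2p + \alpha + 3\delta) + \beta
  = \tfrac13\textstyle\sum a_i,
$$
so Lemma~\ref{l:basis} applies.
\end{proof}

The other constructions treat $a_1$ and $a_4$ symmetrically.  Until the
end of Section~\ref{ss:smoothing}, assume that $a_1 > a_4$ or
$\beta = 0$.  Set $(d,e) = (\delta,\alpha)$ if $a_1 > a_4$, and
$(d,e) = (\alpha,\delta)$ otherwise.  With $\tau = 2t + \alpha$,
$a_+ = \max(a_1,a_4)$, and $a_- = \min(a_1,a_4)$, the
formulas~\eqref{eq:coords} become
\begin{equation}\label{eq:sym}
\begin{aligned}
  a_+ &= \tau + 2p + 3d + 5\beta + 4\gamma, &\quad
  a_2 &= 2\tau + 4p + 4\beta + 8\gamma,\\
  a_- &= \tau + 2p + 3e + 2\beta + 4\gamma, &
  a_5 &= 2\tau + 4p + 3d + 3e + \beta + 2\gamma,\\
  a_3 &= 6p + 3d + 3e + 3\beta + 6\gamma.
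\end{aligned}
\end{equation}
In particular $e < d + \beta$.  Take general polynomials $P, A, D, G, B$
of degrees $p, e, d, \gamma, \beta$, with $B$ monic, and let $H$ be the
curve
$$
  \zeta\zeta' = AG^2BD, \qquad\text{where } \zeta' = \zeta - A.
$$
Its discriminant $A(A + 4G^2BD)$ is squarefree, prime to~$P$, and of odd
degree $d + e + \beta + 2\gamma$.  So $H$ is smooth with one place at
infinity, where $\zeta$ and $\zeta'$ have pole order equal to that
degree.  Define a function $\sigma$ on $H$ of one of two types, each
subject to the stated conditions:
\begin{align*}
\text{I:}\quad \sigma &= PAGB(U\zeta' + PAG^2BV),
  && \tau \ge d + \beta,\ \ \tau \ge 2p + e + 2\beta + 2\gamma;\\
\text{II:}\quad \sigma &= PA^2G(PU\zeta' + G^2V),
  && \beta = 0,\ \ \tau \ge 2p + 2e + d,\ \ \tau \ge e + 2\gamma.
\end{align*}
The inequalities say that for constant $U$ and~$V$, both terms of
$\sigma$ have pole order at most $a_-$ on~$H$.  These two orders have
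opposite parity.  So there are degrees for which general nonzero
polynomials $U, V \in \kk[y]$ give $\sigma$ pole order exactly~$a_-$.
Fix such $U$ and~$V$.  Since $a_-$ is prime to~$3$, the equation
$v^3 = \sigma$ defines an extension $K/\kk(y)$ of degree~$6$ that is
totally ramified at infinity.

\begin{prop}\label{p:triple}
For either type, a basis of $\OO_K$ is
$$
  1, \quad \zeta, \quad v, \quad u = \frac{\zeta v}{AG}, \quad
  x = \frac{v^2}{A}, \quad w = \frac{uv}{GB},
$$
with weights $0,\, a_3 - 6p,\, a_-,\, a_+,\, a_2,\, a_5$.  In
particular, if $p = 0$ then $S$ is Weierstrass.
\end{prop}
\begin{proof}
The weights follow from~\eqref{eq:sym}.  The curve $H$ has one point
over each root of~$A$, where $A$ has order~$2$, and two points over each
root of~$GB$.  The orders of vanishing on $H$ at these points are as
follows.
$$
\begin{array}{c|c|cc|cc}
\text{over a root of} & A & G & G & B & B\\ \hline
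\zeta  & 1 & 0 & 2 & 0 & 1\\
\zeta' & 1 & 2 & 0 & 1 & 0\\
\sigma & 3 \text{ (type I)},\ 4 \text{ (type II)} & 3 & 1 & 2 & 1
\end{array}
$$
The order of $v$ is one third of that of~$\sigma$, so $u$, $x$, and $w$
are integral.  All other zeros of $\sigma$ are simple, by Bertini's
theorem.  Therefore the triple cover of $H$ has
$a_- - 3e - 3\gamma - \beta$ finite branch points, and the finite
ramification of $K$ is
$$
  3(d + e + \beta + 2\gamma) + 2(a_- - 3e - 3\gamma - \beta)
  = \tfrac13\bigl(\textstyle\sum a_i - 6p\bigr).
$$
Now apply Lemma~\ref{l:basis}.
\end{proof}

\subsection{Smoothing}\label{ss:smoothing}

When $p > 0$, replacing $\zeta$ by $z = P\zeta$ restores the
weight~$a_3$ but creates a singular point over each root of~$P$.  These
points can be smoothed when the weights allow the product $zu$ to
acquire a term in $w$ or in~$x$.  That is exactly the failure
of~\eqref{eq:second}.

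\begin{prop}\label{p:smoothing}
Let $\beta = 0$.  Then $S$ is Weierstrass if the conditions for
type~\textup{I} hold and $a_5 < a_3 + a_+$, or if the conditions for
type~\textup{II} hold and $a_2 < a_3 + a_+$.
\end{prop}
\begin{proof}
Let $c$ be a new variable and write $z' = z - PA$.  Consider the
quotient of $\kk(y)[c][z,v]$ by the two relations
\begin{align*}
\text{I:}\quad zz' &= P^2AG^2D + czv/G, &
  v^3 &= AU(Gz' - cv) + P^2A^2G^3V;\\
\text{II:}\quad zz' &= P^2AG^2D + cPGv, &
  v^3 &= PA^2G(Uz' + G^2V).
\end{align*}
The initial terms are $z^2$ and $v^3$ in the graded lexicographic order
with $z > v$.  So the quotient is free over $\kk(y)[c]$, with basis
$$
  1, \quad z, \quad v, \quad u = \frac{zv}{PAG}, \quad
  x = \frac{v^2}{A}, \quad w = \frac{uv}{G}.
$$
Let $R$ be the $\kk[c,y]$-span of this basis.  Setting $c = 0$ recovers
the field of Proposition~\ref{p:triple}, with $z = P\zeta$.

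\smallskip
\emph{Step 1: $R$ is a ring.}  Put $q = ux/G$.  The definitions give
\begin{gather*}
  v^2 = Ax, \quad uv = Gw, \quad zv = PAGu, \quad zx = PG^2w,\\
  zw = PAu^2, \quad ux = Gq, \quad vw = Aq, \quad xw = vq,
\end{gather*}
and also
\begin{gather*}
  z'u = \frac{v(zz')}{PAG}, \qquad q = \frac{z(vx)}{PAG^2}, \qquad
  u^2 - w = \frac{v(z'u)}{PAG},\\
  x^2 = \frac{v(vx)}{A}, \qquad uw = \frac{v(u^2)}{G}, \qquad
  w^2 = \frac{Auq}{G}.
\end{gather*}
Substitute the relations into these six formulas in turn.  In type~I,
with $r = DU + Vz$, the result is
\begin{gather*}
  zz' = P^2AG^2D + cPAu, \qquad vx = U(Gz' - cv) + P^2AG^3V,\\
  z'u = PGDv + cw, \qquad q = PGr, \qquad u^2 = Dx + w + cr,\\
  x^2 = U(PG^2u - PGv - cx) + P^2G^3Vv, \qquad w^2 = PAur,\\
  uw = DUz' + P^2AG^2DV + PAr + cPAVu.
\end{gather*}
In type~II, with $r = Uz' + G^2V$, it is
\begin{gather*}
  zz' = P^2AG^2D + cPGv, \qquad vx = PAGr,\\
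  z'u = PGDv + cx, \qquad q = GVz + PU(PAGD + cv), \qquad u^2 = Dx + w + cr,\\
  x^2 = PGvr, \qquad w^2 = A(Vzu + P^2ADUu + cPUw),\\
  uw = PADr + AVz + P^2A^2DU + c(GVv + PAUu).
\end{gather*}
Thus all products of basis elements lie in~$R$.

\smallskip
\emph{Step 2: every fiber has semigroup $S$.}  Specialize $c$ to an
element of~$\kk$, and call the resulting ring~$R_c$.  Give $y, z, v$ the
weights $6, a_3, a_-$.  The six basis elements then have weights
$0, a_3, a_-, a_+, a_2, a_5$.  Define the weight of an element of
$K_c = R_c \otimes \kk(y)$ to be the largest weight of a term in its
expansion.

In type~I, the hypothesis $a_5 < a_3 + a_+$ says that
$\wt v < \wt(Gz)$.  In type~II, the hypothesis $a_2 < a_3 + a_+$ says
that $\wt(PGv) < 2a_3$.  In both types $\wt(PA) < a_3$, since $e < d$.
So the relations express each of $z^2$ and $v^3$ as one term of the same
weight plus terms of smaller weight.  It follows that weight is additive
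on products.  Hence $K_c$ is a field that is totally ramified at
infinity, and weight is pole order.  By Lemma~\ref{l:basis}, it remains
to find a value of $c$ for which $R_c$ is regular.

\smallskip
\emph{Step 3: $R$ is regular along $c = 0$.}  Let $\mathfrak n$ be a
maximal ideal containing~$c$.  It has height~$2$, as $R$ is finite and
free over $\kk[c,y]$.  If $P \notin \mathfrak n$, then $R/cR$ is regular
at $\mathfrak n$ by Proposition~\ref{p:triple}, and so is~$R$.

Suppose $P \in \mathfrak n$, and work in $R_{\mathfrak n}$, where
$A, D, G, U, V$ are units.  The formulas of Step~1 show in turn that
$z, v, x, w, u \in \mathfrak n$.  Thus $\mathfrak n$ is generated by
these elements together with $c$ and~$P$, and $r$ is a unit.  Now
$x = v^2/A$, $w = uv/G$, and $q = ux/G$ lie in~$\mathfrak n^2$.  The
formula for $u^2$ gives $c \in \mathfrak n^2$.  In type~I, the formula
for $q$ gives $P \in \mathfrak n^2$, and then the one for $vx$ gives
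$z \in \mathfrak n^2$.  In type~II, the same two formulas give the same
conclusions with their roles exchanged.  So $u$ and $v$ generate
$\mathfrak n$, and $R_{\mathfrak n}$ is regular.

\smallskip
\emph{Step 4: a general fiber is regular.}  By Step~2 and
Lemma~\ref{l:basis}, the discriminant of $R$ over $\kk[c,y]$ has the
same degree in $y$ for every value of~$c$.  Its leading coefficient is
therefore constant, so its zero locus is finite over the $c$-line.  The
singular locus of $R$ lies over this zero locus, and hence its image in
the $c$-line is closed.  The image omits $0$ by Step~3, so it is finite.
By generic smoothness, $R_c$ is regular for general~$c$.
\end{proof}

\begin{example}
For $\<6,9,10,13\>$ from Example~\ref{ex:two}, type~II applies with
$p = d = 1$, $e = \gamma = 0$, and $\tau = 8$.  The term $cPGv$ has
weight~$16$, while $z^2$ has weight~$18$.  For $\<6,9,13,16\>$ the same
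term would have weight~$19$, which is too large.
\end{example}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:obstruction}, it remains to realize $S$ when
neither Ap\'ery vector satisfies both \eqref{eq:first}
and~\eqref{eq:second}.  By Lemma~\ref{l:triples}, one of the two Ap\'ery
vectors is a combination of $\sA$, $\sA'$, and a triple displayed
in~\eqref{eq:triples}.  Proposition~\ref{p:trinomial} covers seven of
these.  Part~(a) covers $\sD\sT\sT'$; part~(b) covers $\sD\sP\sP'$,
$\sN\sP\sP'$, and $\sG\sP\sN$; and part~(c) covers $\sY\sT\sT'$,
$\sG\sT\sY$, and $\sG\sN\sY$.

So let $a$ have the form~\eqref{eq:cone}.  If $6t < a_2$, then
Proposition~\ref{p:trinomial}(b) applies.  Since $6$ does not divide
$a_2$, assume from now on that $6t > a_2$.  By~\eqref{eq:coords}, this
is equivalent to each of the inequalities
\begin{equation}\label{eq:tlarge}
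  t > 2p + \alpha + 2\beta + 4\gamma
  \qquad\text{and}\qquad
  a_5 > a_3 + a_4.
\end{equation}
The expression~\eqref{eq:cone} can be altered using
$\sG + \sD = \sP + \sA'$.  Doing so preserves $t$, $\alpha$,
$\delta + \beta$, and~\eqref{eq:tlarge}.

Suppose $2t + \alpha < \delta + \beta$.  Then
$\delta > 2t - \beta > \gamma$, so the expression can be altered to have
$\gamma = 0$.  The new coefficients satisfy
$\delta > 2t - \beta > t + \beta$, and Proposition~\ref{p:double}
applies.

Suppose instead that $2t + \alpha \ge \delta + \beta$, and alter the
expression so that $p = 0$ or $\beta = 0$.  Whenever $a_1 > a_4$, this
assumption and~\eqref{eq:tlarge} give the conditions for type~I.  There
are four cases.
\begin{itemize}
\item If $p = 0$ and $a_1 > a_4$, then Proposition~\ref{p:triple}
applies.

\item If $p = 0$ and $a_1 < a_4$, then $\alpha > \delta$.  Hence
$a_3 > 6\delta$, and Proposition~\ref{p:trinomial}(c) applies.

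\item If $p > 0$ and $a_5 < a_3 + a_1$, then $a_1 > a_4$
by~\eqref{eq:tlarge}, and Proposition~\ref{p:smoothing} applies in
type~I.

\item If $p > 0$ and $a_5 > a_3 + a_1$, then $a_5 > a_3 + a_+$
by~\eqref{eq:tlarge}.  By~\eqref{eq:sym}, this says
$\tau > 4p + 3d + 8\gamma$.  As $e < d$, the conditions for type~II
hold.  Moreover
$$
  a_2 + a_3 + a_5 - 2(a_1 + a_4) = 6(p - \beta) = 6p > 0,
$$
so \eqref{eq:first} holds and \eqref{eq:second} must fail.  Hence
$a_2 < a_3 + a_+$, and Proposition~\ref{p:smoothing} applies in type~II.
\end{itemize}
Residues modulo~$6$ rule out equality in these comparisons among
the~$a_i$, so the cases are exhaustive.
\end{proof}

Counting semigroups of fixed multiplicity is a lattice point problem in
the Kunz cone (see~\cite{ars}), so Theorem~\ref{t:main} determines a
density.

\begin{cor}\label{c:density}
Among the numerical semigroups of multiplicity $6$ and genus~$g$, the
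proportion that are not Weierstrass tends to $8/2485$ as
$g \to \infty$.
\end{cor}
\begin{proof}
Let $\ell = \frac13\sum a_i$.  Apart from $O(g^3)$ points having some
$a_i < 6$, the semigroups correspond to the points of $C_6$ with
$\ell = 2g + 5$ and $a_i \equiv i \bmod 6$.  These last conditions
define a coset of a fixed lattice of rank~$4$.  The limit is therefore a
ratio of volumes of slices, which equals the ratio of the integrals of
$\exp(-\ell)$ over the corresponding cones.  Normalize the measure so
that $\Lambda$ has covolume~$1$.

The fourteen cones from Lemma~\ref{l:triples} cover~$C_6$.  To see that
they are unimodular with disjoint interiors, work modulo $\sA$
and~$\sA'$.  A pair contained in one triple is contained in exactly two,
and by~\eqref{eq:relations} the sum of the two remaining vectors is an
integer combination of the pair.  Since $\sD, \sP, \sT$ is a basis of
the quotient lattice, so is every triple.  Also, adjacent cones lie on
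opposite sides of their common wall, so all general points of the
quotient are covered equally often.  Points near $\sD$ are covered once:
only $\sD$ has $s_1 > s_4$, and the four cones containing it are
generated by $\sD$, $\pm\sP$, and $\pm\sT$.

The values of $\ell$ on $\sD, \sT, \sA, \sP, \sY, \sG, \sN$ are
$3,4,5,6,7,8,9$.  Taking the triples in the order of~\eqref{eq:triples},
the integral over $C_6$ is
$$
  \tfrac1{25}\bigl(\tfrac1{48} + \tfrac1{108} + \tfrac1{324} + \tfrac1{112}
  + \tfrac2{432} + \tfrac2{224} + \tfrac2{504} + \tfrac2{72} + \tfrac2{192}\bigr)
  = \tfrac{71}{18144}.
$$

For the other integral, use the basis $\sP, \sT, \sD, \sA, \sG$
of~$\Lambda$, with coordinates $p, t, \delta, \alpha, \gamma$.  The
coordinates $\delta = b_{1,1}$, $\alpha = b_{4,4}$, and
$\gamma = b_{1,4}$ are nonnegative on~$C_6$.  Inequality~\eqref{eq:first}
says $p > 0$, and \eqref{eq:second} says
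$$
  2t + \alpha > 4p + 3\max(\delta,\alpha) + 2\gamma
  + 3\max(2\gamma, \delta + \alpha),
$$
which forces $t > 0$.  Integrating over $t$, $p$, and $\gamma$ in turn
leaves
$$
  \frac1{56}\int_0^\infty\!\!\int_0^\infty
  \exp\bigl(-6\max(\delta,\alpha)\bigr)
  \Bigl(\frac{\exp(-9(\delta+\alpha))}{12}
      - \frac{\exp(-15(\delta+\alpha))}{24}\Bigr)\,d\delta\,d\alpha,
$$
and this equals $\frac1{56}(\frac1{2160} - \frac1{9072}) = \frac1{158760}$.
The region has $a_2 > a_4$, so it is disjoint from its reversal.  The
limit is thus $\frac2{158760}\cdot\frac{18144}{71} = \frac8{2485}$.
\end{proof}

\begin{example}
In genus at most $20$, Theorem~\ref{t:main} yields seven non-Weierstrass
semigroups of multiplicity~$6$.  They are $\<6,9,g,g+3\>$ for
$g = 13, 14, 16, 17, 19, 20$, together with $\<6,15,19,22\>$.  These are
exactly the entries of multiplicity $6$ in the table of degree-special
semigroups in~\cite{es}.
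\end{example}

\section{Open questions}\label{sec:open}

The obstruction in Section~\ref{sec:obstruction} depends on an
intermediate field, which is not available in prime multiplicity.

\begin{prob}
Classify the Weierstrass semigroups of multiplicity~$7$.
\end{prob}

Section~\ref{sec:realization} produces one family of curves for each
Weierstrass semigroup, with no attempt to find them all.

\begin{prob}
For each Weierstrass semigroup of multiplicity~$6$, find the components
of the corresponding locus in $\mathcal M_{g,1}$ and their dimensions.
\end{prob}

The constructions use tame ramification and generic smoothness, whereas
the proof of Proposition~\ref{p:obstruction} uses neither.

\begin{prob}
Decide whether Theorem~\ref{t:main} holds in every characteristic.
\end{prob}

\end{document}
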